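\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\numberwithin{equation}{section}

\begin{document}
\title[Euler Numbers of McKay Quiver Moduli]{Euler Numbers of McKay Quiver Moduli and a Converse to the McKay Correspondence}
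\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite subgroup of $\GL(n)$, and let $X_\zeta\to\C^n/\Gamma$ be the partial resolution given by moduli of the McKay quiver for a generic parameter $\zeta$.

For abelian $\Gamma\subset\SL(n)$ and every $n$, it is shown that the Euler number of $X_\zeta$ is at least the orbifold Euler number $|\Gamma|$, with equality if and only if $X_\zeta$ is a smooth crepant resolution. The inequality is refined to one between polynomials. It is also extended to abelian subgroups of $\GL(n)$, where equality characterises smooth minimal models.

For arbitrary $\Gamma\subset\SL(n)$, every crepant divisor occurs on every generic $X_\zeta$. The number of exceptional divisors equals the number of junior conjugacy classes exactly when $X_\zeta$ is a smooth crepant resolution.
\end{abstract}
\maketitle

\setcounter{section}{-1}
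\section{Introduction}

The McKay correspondence computes invariants of a crepant resolution of $X=\C^n/\Gamma$ from the group $\Gamma$. This paper treats the opposite implication for moduli spaces of the McKay quiver. The numbers supplied by the group turn out to be lower bounds, and a moduli space which attains them is smooth and crepant.

\subsection{Background}

Kronheimer \cite{Kr} obtained the minimal resolutions of the Kleinian singularities as moduli of quiver representations. Sardo Infirri \cite{SI} extended the construction to all dimensions. For abelian groups he described the resulting varieties $X_\zeta$ by a transportation problem on the McKay quiver. Motivated by the orbifold Euler number of Dixon, Harvey, Vafa and Witten \cite{DHVW}, he made two conjectures for isolated abelian quotients with $\Gamma\subset\SL(3)$ and generic $\zeta$: that $X_\zeta$ is a smooth crepant resolution, and that its Euler number is $|\Gamma|$. He also asked about terminal models in the $\SL(4)$ case.

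Dimension three is now understood. Both conjectures follow from \cite{BKR}, and every projective crepant resolution is some $X_\zeta$ \cite{CI,Ya}. There is also a combinatorial proof in the abelian case \cite{IU}. These arguments use the dimension, through a bound on fibres or through the planarity of a dimer model.

In higher dimensions $X_\zeta$ need not be crepant, even when a crepant resolution exists \cite{CR}. In general the moduli space can also be reducible, and its component birational to $X$ can be non-normal \cite{CMT,CMT2}. Any smooth crepant resolution has the orbifold Euler number \cite{BD,Ba}, but the Euler number of a singular partial resolution can be smaller or larger. A numerical criterion for $X_\zeta$ must therefore control its singularities as well as its discrepancies.

\subsection{Main Results}

\begin{notation}
Throughout, $X_\zeta$ is the normalisation of the component of the moduli space which contains the free orbits (see Section~\ref{sec:not1}). Its topological Euler number is $e(X_\zeta)$. If $g\in\Gamma$ has eigenvalues $\exp(2\pi\sqrt{-1}\,t_i)$ with $0\le t_i<1$, then $\age(g)=\sum t_i$. Elements of age one are called \emph{junior}. The singularity of $X$ is not assumed to be isolated.
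\end{notation}

\subsubsection{Abelian groups}

Here $X_\zeta$ is toric. Let $P_\zeta(q)$ be the polynomial counting its points over a field with $q$ elements, so that $P_\zeta(1)=e(X_\zeta)$.

\begin{thm*}[cf.\ Theorem \ref{thm:sl}]
Let $\Gamma\subset\SL(n)$ be finite abelian and let $\zeta$ be generic. For every real $q\ge1$,
\[
P_\zeta(q)\ \ge\ \sum_{g\in\Gamma}q^{\,n-\age(g)}.
\]
In particular $e(X_\zeta)\ge|\Gamma|$. Equality holds for one value of $q\ge1$ if and only if $X_\zeta$ is a smooth crepant resolution of $X$.
\end{thm*}

Thus the two properties conjectured in \cite{SI} are equivalent in every dimension, for each generic $\zeta$. To recognise a crepant resolution it is enough to count the extreme points of the polyhedron of $X_\zeta$.

For subgroups of $\GL(n)$, the number $|\Gamma|$ is replaced by the volume of a region $K_\Gamma$ determined by the invariant $n$-forms; see \eqref{eq:K}.

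\begin{thm*}[cf.\ Theorem \ref{thm:gl}]
Let $\Gamma\subset\GL(n)$ be finite abelian and let $\zeta$ be generic. Then $e(X_\zeta)\ge\vol K_\Gamma$. Equality holds if and only if $X_\zeta$ is smooth and its canonical bundle is generated by global sections.
\end{thm*}

\subsubsection{General groups}

\begin{thm*}[cf.\ Theorem \ref{thm:div}]
Let $\Gamma\subset\SL(n)$ be finite and let $\zeta$ be generic. A divisor over $X$ of discrepancy $a$ has centre of codimension at most $a+1$ on $X_\zeta$. The number of exceptional prime divisors of $X_\zeta\to X$ is at least the number of junior conjugacy classes, with equality if and only if $X_\zeta$ is a smooth crepant resolution.
\end{thm*}

These results are bounds and criteria. They do not decide which quotients have a crepant resolution, and they do not prove the derived McKay conjecture in dimension four or more. No inequality for the Euler number is claimed for non-abelian groups.

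\subsection{Methods and Outline}

Part~1 writes the invariant $n$-forms on $\C^n$ as traces of expressions in the universal matrices and their differentials. Constructing forms on moduli spaces from traces is an idea of Mukai \cite{Mu}; see \cite{KM} for its formulation by Atiyah classes. The point here is that the resulting forms are K\"ahler differentials even at singular points. For toric varieties, the occurrence of essential divisors on the closely related F-blowups is studied in \cite{CDY}.

Part~2 starts from the spanning trees and weightings of \cite{SI}. A weighting defines a self-map of degree one of a real torus. A simplex on which this map is non-degenerate places the corresponding cone of $X_\zeta$ inside a simplicial cone of controlled volume. The proofs in the two parts are independent. Section~\ref{sec:ex} gives examples.

\part{General Groups}

\section{Summary of Notation for Part 1}\label{sec:not1}

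Let $r=|\Gamma|$, and let $R$ be the regular representation. A \emph{constellation} is a $\Gamma$-equivariant $\C[x_1,\dots,x_n]$-module which is isomorphic to $R$ as a representation. Equivalently, it is a representation of the McKay quiver with the dimension vector of $R$, subject to the commutation relations. The action of $x_i$ is written $\alpha_i$.

A \emph{parameter} is an additive rational-valued function $\zeta$ on representations of $\Gamma$ with $\zeta(R)=0$. It is \emph{generic} if it vanishes on no proper non-zero subrepresentation of $R$. A constellation is \emph{stable} if $\zeta$ is positive on its proper non-zero equivariant submodules.

The following facts are standard \cite{Ki,CI,CMT}. For generic $\zeta$ the stable constellations have a fine moduli space, projective over $X$. The functions on a free orbit form a stable constellation, and the closure of the locus of these constellations is an irreducible component birational to $X$. The normalisation of this component is $X_\zeta$. It carries a universal bundle of rank $r$ with commuting endomorphisms $\alpha_1,\dots,\alpha_n$.

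An \emph{invariant form} is a $\Gamma$-invariant form $\omega=f(x)\,dx_1\wedge\dots\wedge dx_n$ with $f$ a polynomial. It defines a rational $n$-form on every variety birational to $X$.

\section{The Trace Formula}

\begin{lemma}\label{lem:trace}
On a complex manifold, let $\alpha_i=gD_ig^{-1}$ for $i=1,\dots,n$, where $g$ is an invertible holomorphic $r\times r$ matrix and $D_i$ is diagonal with holomorphic entries $x_i^1,\dots,x_i^r$. Put $x^k=(x^k_1,\dots,x^k_n)$. For every polynomial $f$,
\begin{equation}\label{eq:trace}
\begin{split}
\sum_{s\in S_n}\sgn(s)\tr\bigl(f(\alpha)\,d\alpha_{s(1)}\wedge\dots&\wedge d\alpha_{s(n)}\bigr)\\
&=n!\sum_{k=1}^r f(x^k)\,dx^k_1\wedge\dots\wedge dx^k_n .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $A=g^{-1}dg$, so that $g^{-1}(d\alpha_i)g=dD_i+AD_i-D_iA$. Collect the $(k,l)$ entries of these $n$ matrices into a $\C^n$-valued one-form $\beta^{kl}$. Then
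\[
\beta^{kk}=\sum_i dx^k_i\otimes e_i,\qquad
\beta^{kl}=A_{kl}\otimes(x^l-x^k)\quad(k\ne l).
\]
The left side of \eqref{eq:trace} is the sum, over all sequences $k_0,k_1,\dots,k_n$ with $k_n=k_0$, of
\[
f(x^{k_0})\,B(\beta^{k_0k_1},\dots,\beta^{k_{n-1}k_n}),
\]
where $B$ is the multilinear expression determined by
\[
B(\theta_1\otimes w_1,\dots,\theta_n\otimes w_n)
=\det(w_1,\dots,w_n)\,\theta_1\wedge\dots\wedge\theta_n .
\]
Suppose that the sequence is not constant. The vectors $x^{k_j}-x^{k_{j-1}}$, taken over those $j$ with $k_j\ne k_{j-1}$, sum to zero. They occur among the columns of every determinant in the expansion of $B$, so the sequence contributes nothing. The constant sequences give the right side of \eqref{eq:trace}.
\end{proof}

\begin{prop}\label{prop:kahler}
Let $\zeta$ be generic and let $\omega$ be an invariant form. Near any point of $X_\zeta$, the form $\omega$ is a finite sum of terms $b\,dy_1\wedge\dots\wedge dy_n$, where $b,y_1,\dots,y_n$ are regular functions.
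\end{prop}

\begin{proof}
Trivialise the universal bundle near the point. The entries of the $\alpha_i$ are then regular functions, so the left side of \eqref{eq:trace} is a sum of the required kind.

In a small analytic neighbourhood of a free orbit, the universal bundle is the sum of the joint eigenlines of the $\alpha_i$. The joint eigenvalues are the points $\gamma x$, for $\gamma\in\Gamma$. By Lemma~\ref{lem:trace}, the left side of \eqref{eq:trace} equals
\[
n!\sum_{\gamma\in\Gamma}\gamma^*\omega=n!\,r\,\omega
\]
there. The two rational forms therefore agree.
\end{proof}

\section{Divisors and Singularities}

\begin{lemma}\label{lem:centre}
Let $\zeta$ be generic and let $\omega\ne0$ be an invariant form. Let $W\to X_\zeta$ be a birational morphism with $W$ smooth, let $E\subset W$ be a prime divisor, and let $Z$ be the closure of its image. Then $\ord_E\omega\ge\codim Z-1$.
\end{lemma}

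\begin{proof}
Let $y=(y_1,\dots,y_n)$ be regular near the generic point of $Z$, and pull it back to $W$. The restriction of $y$ to $E$ factors through $Z$. Hence the Jacobian matrix of $y$ has rank at most $\dim Z+1$ at the generic point of $E$. A square matrix over a discrete valuation ring whose reduction has corank $c$ has determinant of valuation at least $c$. Thus $dy_1\wedge\dots\wedge dy_n$ vanishes along $E$ to order at least $n-\dim Z-1$. Now apply Proposition~\ref{prop:kahler}.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\zeta$ be generic and let $\omega\ne0$ be an invariant form. Then $X_\zeta$ is smooth outside the support of the Weil divisor of $\omega$.
\end{lemma}

\begin{proof}
Let $p$ be a closed point outside this support, with local ring $\cO$. Write $\omega=\sum b_k\eta_k$ as in Proposition~\ref{prop:kahler}, where each $\eta_k$ is a product of differentials of elements of $\cO$. The functions $\eta_k/\omega$ are regular in codimension one near $p$, so they lie in $\cO$ by normality. Since $\sum b_k\eta_k/\omega=1$, one of them is a unit.

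Hence there are $y_1,\dots,y_n\in\cO$, vanishing at $p$, whose differentials form a coframe on the smooth locus near $p$. By normality the dual vector fields are derivations $\partial_i$ of $\cO$, and $\partial_iy_j=\delta_{ij}$.

Zariski's lemma \cite{Li} states that a complete Noetherian local $\C$-algebra with such elements and derivations is a power series ring $A[[y_1,\dots,y_n]]$. The completion of $\cO$ is reduced and has dimension $n$. Therefore $A=\C$, and $p$ is a smooth point.
\end{proof}

\begin{thm}\label{thm:div}
Let $\Gamma\subset\SL(n)$ be finite, with $j$ junior conjugacy classes, and let $\zeta$ be generic.
\begin{enumerate}
\item A divisor over $X$ of discrepancy $a$ has centre of codimension at most $a+1$ on $X_\zeta$. In particular, every crepant divisor occurs on $X_\zeta$.
\item The map $X_\zeta\to X$ has at least $j$ exceptional prime divisors. It has exactly $j$ if and only if it is a smooth crepant resolution.
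\end{enumerate}
\end{thm}

\begin{proof}
The form $\omega=dx_1\wedge\dots\wedge dx_n$ generates the canonical sheaf of $X$, so the discrepancy of $E$ is $\ord_E\omega$. Lemma~\ref{lem:centre} gives the bound in (1). A valuation centred on a prime divisor of a normal variety is the valuation of that divisor, which gives the rest of (1).

By Ito and Reid \cite{IR}, there are exactly $j$ exceptional divisors of discrepancy zero over $X$. All of them occur on $X_\zeta$. If there are no other exceptional divisors, then $\omega$ has divisor zero on $X_\zeta$, so $X_\zeta$ is smooth by Lemma~\ref{lem:smooth}, and it is crepant. Conversely, every exceptional divisor of a crepant resolution has discrepancy zero.
\end{proof}

\part{Abelian Groups}

\section{Summary of Notation for Part 2}

From now on $\Gamma$ is abelian and acts diagonally. Let $M\subset\Z^n$ be the lattice of exponents of invariant Laurent monomials. It has index $r$, and its dual lattice is denoted by $N\supset\Z^n$. Put
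\[
\one=(1,\dots,1),\qquad |v|=\langle\one,v\rangle,\qquad M_+=M\cap\Z_{>0}^n .
\]
The invariant forms are spanned by the forms $x^m\,d\log x_1\wedge\dots\wedge d\log x_n$ with $m\in M_+$. Define
\begin{equation}\label{eq:K}
K_\Gamma=\{v\in\R^n_{\ge0}:\ \langle m,v\rangle\le1\text{ for some }m\in M_+\}.
\end{equation}
Only the finitely many componentwise minimal elements of $M_+$ matter here, so $K_\Gamma$ is compact. The volume $\vol$ on $N_\R$ is normalised so that the simplex spanned by $0$ and a basis of $N$ has volume one.

The McKay quiver $\cQ$ has vertex set $\cQ_0=\Z^n/M$. For each vertex $u$ and each $i$ it has an arrow $u\to u+e_i$, said to be of \emph{type} $i$. An arrow $a$ has tail $t(a)$ and head $h(a)$. For a flow $f\in\R^{\cQ_1}$, let $\partial f(u)$ be its inflow minus its outflow at $u$. Let $\pi f\in\R^n$ record its total value on the arrows of each type. A parameter $\zeta$ is a function on $\cQ_0$ with sum zero. It is generic when its sum over every proper non-empty subset is non-zero. Put
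\[
F_\zeta=\{f\in\R_{\ge0}^{\cQ_1}:\partial f=\zeta\},\qquad C_\zeta=\pi F_\zeta .
\]

The inner normal fan $\Sigma_\zeta$ of $C_\zeta$ has support $\R^n_{\ge0}$. With the appropriate sign convention for $\zeta$, the toric variety of $\Sigma_\zeta$ with respect to $N$ is $X_\zeta$. This description is due to Sardo Infirri \cite{SI}, and it is used here in the corrected form of Craw, Maclagan and Thomas \cite{CMT}. It gives
\[
P_\zeta(q)=\sum_{\tau\in\Sigma_\zeta}(q-1)^{n-\dim\tau},
\]
and $e(X_\zeta)$ is the number of maximal cones of $\Sigma_\zeta$.

\section{The Cones of the Flow Polyhedron}

Throughout this section $\zeta$ is generic and $\sigma$ is a maximal cone of $\Sigma_\zeta$.

\subsection{Weightings}

The first lemma is the reduced-cost criterion for the transportation problem, expressed through the weightings of \cite{SI}.

\begin{lemma}\label{lem:weight}
There is a map $\cW\colon\cQ_0\to\Z^n$ with $\cW(u)\equiv u\pmod M$ such that the vectors
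\[
m_a=e_i+\cW(t(a))-\cW(h(a))\qquad(a\text{ an arrow of type }i)
\]
lie in $M$ and generate the dual cone $\sigma^\vee$.
\end{lemma}

\begin{proof}
The cone $\sigma^\vee$ is the tangent cone of $C_\zeta$ at an extreme point. The preimage of this point is a face of $F_\zeta$, so it contains an extreme flow $f$. The support $T$ of $f$ contains no cycle, since otherwise $f$ could be perturbed in both directions along that cycle. The sum of $\zeta$ over each component of the graph $(\cQ_0,T)$ is zero. By genericity, $T$ is a spanning tree.

Let $\cW(u)$ be the signed count, type by type, of the arrows on the path in $T$ from $0$ to $u$. Then $\cW(u)\equiv u$, so $m_a\in M$. Also $m_a=0$ for $a\in T$. For $f'\in F_\zeta$ one has $\partial(f'-f)=0$, and hence
\[
\pi f'-\pi f=\sum_a\bigl(f'(a)-f(a)\bigr)m_a=\sum_{a\notin T}f'(a)\,m_a .
\]
So the tangent cone is contained in the cone generated by the $m_a$.

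Conversely, let $a\notin T$. Since $f$ is positive on $T$, a small flow around the cycle in $T\cup\{a\}$, in the direction of $a$, can be added to $f$ without leaving $F_\zeta$. This moves $\pi f$ by a positive multiple of $m_a$.
\end{proof}

\subsection{Transversal Paths}

Call a directed path \emph{transversal} if it has exactly one arrow of each type. Such a path is determined by its first vertex and an ordering of the types, so there are $n!\,r$ of them. For a transversal path $p$, let $a_i(p)$ be its arrow of type $i$, and put
\[
D(p)=\det\bigl(m_{a_1(p)},\dots,m_{a_n(p)}\bigr).
\]
The determinant is taken in the standard basis of $\Z^n$.

\begin{lemma}\label{lem:degree}
The sum of $D(p)$ over all transversal paths is $n!\,r$.
\end{lemma}

\begin{proof}
Define $H\colon\Z^n\to M$ by $H(z)=z-\cW(z\bmod M)$. If $a$ is the arrow of type $i$ leaving $z\bmod M$, then
\[
H(z+e_i)-H(z)=m_a .
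\]
Triangulate $\R^n$ by the simplices with vertices
\[
z,\quad z+e_{s(1)},\quad z+e_{s(1)}+e_{s(2)},\quad\dots,\quad z+\one
\qquad(z\in\Z^n,\ s\in S_n),
\]
and extend $H$ affinely over each simplex. Modulo $M$, these simplices correspond bijectively to the transversal paths. Each has Euclidean volume $1/n!$, and on the simplex corresponding to $p$ the Jacobian determinant of $H$ is $D(p)$.

The difference between $H$ and the identity is $M$-periodic. So $H$ induces a self-map of $\R^n/M$ which is homotopic to the identity and therefore has degree one. The integral of its Jacobian is thus the Euclidean volume of $\R^n/M$, which is $r$. This says that $\sum_pD(p)/n!=r$.
\end{proof}

\begin{prop}[Enclosing Simplex]\label{prop:simplex}
There are linearly independent vectors $\mu_1,\dots,\mu_n\in M\cap\sigma^\vee$ whose sum $\mu$ satisfies
\[
m-\mu\in\sigma^\vee\qquad\text{for every }m\in M_+ .
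\]
If $\Gamma\subset\SL(n)$, they can be chosen with $\mu=\one$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:degree}, some transversal path $p$ has $D(p)\ne0$. Put $\mu_i=m_{a_i(p)}$.

Let $m\in M_+$. Since $m-\one$ has non-negative entries, $p$ can be prolonged to a directed path with $m_i$ arrows of type $i$ for each $i$. This path is closed because $m\in M$. The terms involving $\cW$ cancel along a closed path, so the sum of the $m_a$ along it is $m$. Thus $m-\mu$ is the sum of the $m_a$ over the added arrows, and it lies in $\sigma^\vee$.

If $\Gamma\subset\SL(n)$, then $\one\in M_+$. For $m=\one$ no arrows are added, so $\mu=\one$.
\end{proof}

\section{The Euler Number}

\subsection{Subgroups of $\GL(n)$}

\begin{thm}\label{thm:gl}
Let $\Gamma\subset\GL(n)$ be finite abelian and let $\zeta$ be generic. Then $\vol(K_\Gamma\cap\sigma)\le1$ for every maximal cone $\sigma$ of $\Sigma_\zeta$. Consequently
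\[
e(X_\zeta)\ge\vol K_\Gamma .
\]
Equality holds in the last inequality if and only if $X_\zeta$ is smooth and its canonical bundle is generated by global sections.
\end{thm}

\begin{proof}
Take $\mu_i$ and $\mu$ as in Proposition~\ref{prop:simplex}. If $v\in K_\Gamma\cap\sigma$, then $\langle\mu,v\rangle\le\langle m,v\rangle\le1$ for some $m\in M_+$. Hence $K_\Gamma\cap\sigma$ is contained in the simplex
\[
\Delta_\sigma=\{v:\ \langle\mu_i,v\rangle\ge0\text{ for all }i,\ \ \langle\mu,v\rangle\le1\}.
\]
This simplex has volume $1/d$, where $d$ is the index of $\sum\Z\mu_i$ in $M$. So $\vol(K_\Gamma\cap\sigma)\le1$. Summing over the maximal cones gives the inequality for $e(X_\zeta)$.

Suppose that equality holds. Then for every $\sigma$ one has $d=1$. Moreover the closed set $K_\Gamma\cap\sigma$ has full measure in $\Delta_\sigma$, so the two sets coincide. Thus $\sigma^\vee$ is generated by the basis $\mu_1,\dots,\mu_n$ of $M$, and the chart of $\sigma$ is smooth.

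Let $v$ be the point with $\langle\mu_i,v\rangle=1/n$ for all $i$. It lies in $K_\Gamma$, so $\langle m-\mu,v\rangle\le0$ for some $m\in M_+$. Since $v$ is interior to $\sigma$ and $m-\mu\in\sigma^\vee$, it follows that $\mu=m\in M_+$. The generator $x^\mu\,d\log x_1\wedge\dots\wedge d\log x_n$ of the canonical bundle on this chart is therefore a global section.

Conversely, suppose that $X_\zeta$ is smooth with globally generated canonical bundle. For a maximal cone $\sigma$, let $\nu$ be the sum of the basis of $M$ which generates $\sigma^\vee$. The global monomial sections of the canonical bundle are indexed by $M_+$. Their regularity on the chart gives $m-\nu\in\sigma^\vee$ for all $m\in M_+$. Generation at the fixed point gives $\nu\in M_+$. Hence
\[
K_\Gamma\cap\sigma=\{v\in\sigma:\langle\nu,v\rangle\le1\},
\]
which has volume one.
\end{proof}

\subsection{Subgroups of $\SL(n)$}

Write $\tau^\circ$ for the relative interior of a cone $\tau$.

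\begin{lemma}\label{lem:count}
Let $\Gamma\subset\SL(n)$ be abelian, let $\zeta$ be generic and let $q>1$. For every $\tau\in\Sigma_\zeta$,
\[
\sum_{v\in N\cap\tau^\circ}q^{-|v|}\le(q-1)^{-\dim\tau}.
\]
If $\tau$ is maximal and equality holds, then $\tau$ is generated by a basis of $N$ whose elements satisfy $|v|=1$.
\end{lemma}

\begin{proof}
The zero cone gives equality, so let $k=\dim\tau\ge1$. Apply Proposition~\ref{prop:simplex} to a maximal cone containing $\tau$. The restrictions of the $\mu_i$ span the dual of the linear span of $\tau$, and their sum $\one$ is non-zero there. After renumbering, $\mu_1,\dots,\mu_{k-1},\one$ restrict to a basis. So do the functionals
\[
\mu_1,\ \dots,\ \mu_{k-1},\ \ \mu_k+\dots+\mu_n .
\]
These are integral on $N$, non-negative on $\tau$, and not identically zero on $\tau$. Hence they are positive on $\tau^\circ$. They define an injection $N\cap\tau^\circ\to\Z_{>0}^k$ which carries $|v|$ to the sum of the coordinates. The inequality follows, since $\sum_{j\ge1}q^{-j}=(q-1)^{-1}$.

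If $k=n$ and equality holds, the injection is onto. Then $(\mu_1,\dots,\mu_n)$ maps $N$ isomorphically onto $\Z^n$ and maps $\tau$ onto the positive orthant. As $\sum\mu_i=\one$, the last assertion follows.
\end{proof}

\begin{thm}\label{thm:sl}
Let $\Gamma\subset\SL(n)$ be finite abelian and let $\zeta$ be generic. Then
\begin{equation}\label{eq:main}
P_\zeta(q)\ge\sum_{g\in\Gamma}q^{\,n-\age(g)}\qquad\text{for all real }q\ge1 .
\end{equation}
The following are equivalent:
\begin{enumerate}
\item $e(X_\zeta)=|\Gamma|$;
\item equality holds in \eqref{eq:main} for some $q>1$;
\item the two sides of \eqref{eq:main} are equal as polynomials;
\item $X_\zeta\to X$ is a smooth crepant resolution.
\end{enumerate}
\end{thm}

\begin{proof}
The points of $N\cap[0,1)^n$ correspond to the elements of $\Gamma$, with $|v|$ corresponding to the age. Each point of $N\cap\R^n_{\ge0}$ is uniquely the sum of such a point and an element of $\Z^n_{\ge0}$. For $q>1$ this gives
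\begin{equation}\label{eq:series}
\sum_{g\in\Gamma}q^{\,n-\age(g)}
=(q-1)^n\sum_{\tau\in\Sigma_\zeta}\ \sum_{v\in N\cap\tau^\circ}q^{-|v|}.
\end{equation}
Lemma~\ref{lem:count} now proves \eqref{eq:main} for $q>1$. The case $q=1$ follows by continuity.

Suppose that (2) holds. Then Lemma~\ref{lem:count} is an equality for every cone. So every maximal cone is generated by a basis of $N$ lying in the hyperplane $|v|=1$, which is the toric form of (4).

If (4) holds, each inner sum in \eqref{eq:series} equals $(q-1)^{-\dim\tau}$. This gives (3), and (3) implies both (1) and (2).

Finally, suppose that (1) holds. Since $\one$ is the smallest element of $M_+$, one has $K_\Gamma=\{v\ge0:|v|\le1\}$, which has volume $|\Gamma|$. Thus equality holds in Theorem~\ref{thm:gl}. Its proof shows that each $\sigma^\vee$ is generated by a basis of $M$ with sum $\one$. This is (4).
\end{proof}

\begin{cor}
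For abelian $\Gamma\subset\SL(n)$ and generic $\zeta$, the projected transportation polyhedron $C_\zeta$ has at least $|\Gamma|$ extreme points. It has exactly $|\Gamma|$ if and only if it defines a smooth crepant resolution. \qed
\end{cor}

\section{Examples and Computations}\label{sec:ex}

\begin{example}[Genericity]
For $\zeta=0$ the polyhedron $C_\zeta$ is the positive orthant, and its toric variety $X$ has Euler number one. So the genericity assumption in Theorem~\ref{thm:sl} cannot be dropped. In the proof it is used to make the support of an extreme flow a spanning tree.
\end{example}

\begin{example}[The action $\frac1r(1,\dots,1)$]
Let $n,r\ge2$ and let $\zeta$ be generic. The arrows of all types are parallel, so the minimum of $\langle\,\cdot\,,v\rangle$ on $C_\zeta$ is a positive multiple of $\min_iv_i$. Hence $X_\zeta$ is the total space of $\cO(-r)$ over $\mathbb P^{n-1}$, and $e(X_\zeta)=n$.

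Put $c=\lceil n/r\rceil$. For $v\ge0$,
\[
\min_{m\in M_+}\langle m,v\rangle=|v|+(rc-n)\min_iv_i .
\]
This function is linear on each cone. It takes the value $1$ at each $e_i$ and the value $c$ at $\frac1r\one$. So $\vol K_\Gamma=n/c$. Equality holds in Theorem~\ref{thm:gl} exactly when $r\ge n$. This agrees with the fact that the canonical bundle is the pull-back of $\cO(r-n)$.
\end{example}

\begin{example}[The group $(\Z/2)^3\subset\SL(4)$]
Let $\Gamma$ consist of the diagonal sign matrices of determinant one, so that $M=2\Z^4+\Z\one$. Take $\zeta(0)=-7$ and $\zeta(u)=1$ for $u\ne0$. An optimal flow sends one unit along a cheapest path from $0$ to each other vertex. On the tetrahedron $|v|=1$, $v\ge0$, its cost is
\[
\sum_{i=1}^4\min(v_i,\,1-v_i)+\sum_{j=2}^4\min(v_1+v_j,\,1-v_1-v_j).
\]
The planes $v_i=\frac12$ cut off four corners, each contributing volume $1$ to $K_\Gamma$. The other three planes divide the central octahedron into eight pieces, each contributing $\frac12$. Thus
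\[
e(X_\zeta)=12>8=|\Gamma| .
\]
There are seven exceptional divisors. Six correspond to the junior elements. The seventh corresponds to $\frac12\one$ and has discrepancy one. So both numerical criteria detect that $X_\zeta$ is not crepant, although $X$ has crepant resolutions. This is the $\Gamma$-Hilbert scheme studied in \cite{CR}.
\end{example}

\end{document}
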